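\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\epsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loss}{\mathcal{L}}

\begin{document}
\title{Efficient Peer Effects Estimation with Group Effects\\ and Unrestricted Heteroscedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linear-in-means model with random group effects. Kuersteiner, Prucha and Zeng (2023) prove that a Gaussian quasi maximum likelihood estimator (QMLE) is consistent and asymptotically normal if the error variance is constant within finitely many observed group types, and if group sizes or type variances vary. We drop the restriction on the variances: every individual may have a different, unknown error distribution. We construct an estimator that is root-$N$ consistent and asymptotically normal whenever the parameters are identified and a necessary rank condition holds. For groups of three or more whose errors are independent given the observed characteristics, these requirements can fail only in an explicit two-parameter family of Gaussian error distributions. Variation in sizes or variances is therefore not needed. If all moments exist and a characteristic function does not vanish, the estimator attains the local asymptotic minimax bound, for Gaussian and non-Gaussian errors alike. The same results hold when the type restriction is maintained. In that case our estimator is asymptotically at least as precise as the QMLE under the assumptions made for the latter.
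\end{abstract}

\section{Introduction}

Members of a classroom or a work team tend to have similar outcomes. They may influence each other, or they may merely share a teacher or a supervisor. Telling these explanations apart is the central difficulty in measuring peer effects (Manski, 1993). If groups are formed at random, the shared influence can be treated as a random effect. Graham (2008) showed that contrasts of variances then reveal the endogenous peer effect, while Lee (2007) used variation in group size in a model with fixed effects. Kuersteiner, Prucha and Zeng (2023), henceforth KPZ, combine both sources of information in a Gaussian QMLE.\footnote{Assumption and theorem numbers for KPZ refer to arXiv:2105.04330.}

Theorems 4.1--4.3 of KPZ establish identification, asymptotic normality and valid inference. They rest on two substantive conditions. The error variance must be the same for all individuals in all groups of a given type, with finitely many observed types; KPZ explicitly leave out variances that differ from group to group. In addition, there must be two group sizes with the same variance, or two variances at the same size. Their efficiency result concerns Gaussian unobservables.

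We strengthen these theorems in three ways. First, we allow each error to have its own unknown distribution, and we obtain root-$N$ asymptotic normality and valid inference in this larger model. Second, we determine how much of the identifying condition is needed. Suppose that groups have at least three members and that errors are independent given the observed characteristics. Then a failure requires Gaussian errors whose variance is a specific increasing function of group size. The exceptional cases are the same with and without the type restriction. Third, we find the exact local asymptotic minimax risk, again with and without the type restriction, and show that our estimator attains it. Only the lower bound needs regularity conditions that are absent from KPZ.

The closest work on unknown heteroscedasticity is Zeng (2026), which builds on the quadratic moments of Kelejian and Prucha (2010) and Lin and Lee (2010). It allows fixed effects for urns that contain several peer groups, but its covariance restrictions exclude a shock common to a peer group. Instrumental variables as in Bramoull\'e, Djebbari and Fortin (2009) tolerate both such shocks and heteroscedasticity, but they need relevant covariates. Pereda-Fern\'andez (2017) uses higher-order moments of independent teacher and student effects to estimate the social multiplier. The identifying power of non-normality goes back at least to Reiers{\o}l (1950). Robinson (2010) obtains efficient estimators for spatial autoregressions with an unknown error density, and Chen and Bickel (2006) do so for independent component analysis. Both treat identically distributed errors without an additional common shock.

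Several of our tools are borrowed. Our moment conditions extend the ratio formula associated with Kotlarski (1967), which Schennach (2004) used under mean independence. Regularized weighting of many moments follows Carrasco and Florens (2000). Describing incidental parameters by a mixing distribution is due to Kiefer and Wolfowitz (1956), and our notion of local minimax risk is that of H\'ajek (1972) and Chamberlain (1987). The main technical step here is to show that our moment conditions leave no information unused, although they express only mean independence while the errors are fully independent.

Section \ref{sec:simple} derives the moment conditions in a model without covariates. Section \ref{sec:general} adds covariates and defines the estimator. Section \ref{sec:theory} states the theorems and Section \ref{sec:concl} concludes. All proofs are in the appendix.

\section{Peer Effects with Heterogeneous Errors}\label{sec:simple}

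There are $R$ groups, and group $r$ has $m_r$ members, $2\le m_r\le\bar M$. The number of individuals $N$ is thus of the same order as $R$. Let $\iota$ be a vector of ones and $W_m=(\iota\iota'-I_m)/(m-1)$. Without covariates, the outcomes $Y_r=(y_{1r},\dots,y_{m_rr})'$ satisfy
\[
Y_r=\lambda W_{m_r}Y_r+u_r,\qquad u_r=\alpha_r\iota+\eps_r .
\]
The group effects $\alpha_r$ have a common distribution $G$ with mean zero and variance $\sigma_\alpha^2\ge0$. The error $\eps_{ir}$ has a distribution $F_{ir}$ with mean zero. All these variables are independent. We treat two models side by side.

\begin{description}
\item[Model 1.] The distributions $F_{ir}$, including their variances, are unrelated to each other.
\item[Model 2.] Group $r$ has an observed type $D_r\in\{1,\dots,J\}$, and $F_{ir}$ has variance $\sigma^2_{D_r}$.
\end{description}

Model 2 is the specification in Assumptions 1 and 2 of KPZ. We call a distribution \emph{admissible} for a group if it has mean zero and finite variance, and if in Model 2 this variance is that of the group's type.

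In Model 1 the separate restrictions on within and between variances that underlie the QMLE are unavailable. The condition $E[u_{ir}u_{nr}]=\sigma_\alpha^2$, $i\ne n$, survives; its average over pairs is the leave-out version of Graham's moment. It is not the only survivor. For $m_r=m\ge3$ the difference $y_{1r}-y_{2r}$ is proportional to $\eps_{1r}-\eps_{2r}$, and hence independent of $u_{3r}$. Its square is therefore a valid instrument in the equation of the third member, with first stage
\[
E\big[(y_{1r}-y_{2r})^2(W_mY_r)_3\big]=\frac{(m-1)^2\,\big(E\eps_{1r}^3+E\eps_{2r}^3\big)}{(m-1+\lambda)^3(1-\lambda)}.
\]
Skewness can thus identify $\lambda$ even if all groups have the same size and all errors the same variance.

We now describe a complete family of restrictions. Let $x$ be a vector of observed characteristics of a group, including its size $m(x)$ and type $D(x)$. Choose a size $m$, two members $i\ne n$, a frequency $\omega$, and a vector $t\in\mathbb R^m$ with $t_i=0$. Put $\chi=1\{m(x)=m\}\exp(\I\omega'x+\I t'u)$, where $\I=\sqrt{-1}$. A \emph{pair of level} $T=\iota't$ is one of the following pairs of functions of $(x,u)$:
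\begin{align}
a&=\chi, & b&=u_i\chi, &&\text{in both models},\label{eq:pair1}\\
a&=(u_i-u_n)\chi, & b&=\{u_i(u_i-u_n)-\sigma^2_{D(x)}\}\chi, &&\text{in Model 2 only}.\label{eq:pair2}
\end{align}
Let $\psi$ be the characteristic function of $G$.

\begin{lem}\label{lem:pairs}
For every pair $(a,b)$ of level $T$ and every group $r$ there is a number $\vartheta_r$ such that
\[
E\,a(x_r,u_r)=\psi(T)\vartheta_r,\qquad E\,b(x_r,u_r)=-\I\psi'(T)\vartheta_r .
\]
\end{lem}

Let $P$ denote expectation averaged over groups. For two pairs of the same level the lemma gives
\begin{equation}
Pb_1\cdot Pa_2-Pa_1\cdot Pb_2=0. \label{eq:det}
\end{equation}
These identities involve neither $G$ nor the $F_{ir}$, and they require no division by a characteristic function. The linearization of \eqref{eq:det} is
\begin{equation}
h=(b_1\,Pa_2-a_1\,Pb_2)+(a_2\,Pb_1-b_2\,Pa_1). \label{eq:lin}
\end{equation}
By the lemma, each bracket has mean zero in every single group. This allows us to estimate standard errors without estimating any $F_{ir}$.

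\section{General Model}\label{sec:general}

With covariates the model reads
\begin{equation}
Y_r=\lambda W_{m_r}Y_r+Z_r\beta+\alpha_r\iota+\eps_r. \label{eq:model}
\end{equation}
The first column of $Z_r$ is $\iota$. The others may contain individual characteristics, their leave-out means and group characteristics. The $x_r$ are nonstochastic points of a compact Euclidean set $\X$, and $m_r$, $D_r$ and $Z_r$ are continuous functions of $x_r$. Arrays are padded with zeros when their dimension depends on $m_r$. The parameter is $\delta=(\lambda,\beta',\sigma_\alpha^2)'$ in Model 1, and it also includes $\sigma_1^2,\dots,\sigma_J^2$ in Model 2. We take $\lambda$ from a compact set $\Lambda\subset(-1,1)$ and write $u(\delta)=(I-\lambda W_m)Y-Z\beta$.

A \emph{structure} is a triple $S=(\delta,G,\Q)$. Here $G$ has mean zero and variance $\sigma_\alpha^2$, and $\Q$ is a probability distribution of $(x,F_1,\dots,F_{m(x)})$ with admissible $F_i$. To generate data from $S$, draw $(x,F_1,\dots,F_m)$ from $\Q$, draw $\eps$ from $F_1\otimes\dots\otimes F_m$, draw $\alpha$ independently from $G$, and solve \eqref{eq:model}. We require $E\|Y\|^4<\infty$ and denote the law of $(x,Y)$ by $P_S$. The sample corresponds to the structure $S_R$ in which $\Q$ is the empirical distribution of $(x_r,F_{1r},\dots,F_{m_rr})$. We write $\delta_R$ for its parameter, $P_R=P_{S_R}$, and $\hat P$ for the empirical distribution of $(x_r,Y_r)$.

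We list real sample moments $\hat g_1(\delta),\hat g_2(\delta),\dots$, all evaluated at $u=u(\delta)$. The list starts with the $\hat P$-averages of $Z'u$ and $u_1u_2-\sigma_\alpha^2$. In Model 2 we add, for each size $m$ and type $j$, the averages of the KPZ moment functions
\begin{equation}
1\{m(x)=m,D(x)=j\}\,\big(\|\ddot u\|^2-(m-1)\sigma_j^2,\ \ \bar u^2-\sigma_\alpha^2-\sigma_j^2/m,\ \ \ddot u'\ddot Z,\ \ \bar u\bar z\big), \label{eq:kpz}
\end{equation}
where bars denote group means and dots denote deviations from them. Next come the real and imaginary parts of the left side of \eqref{eq:det}, with $\hat P$ for $P$, for all pairs of equal level with rational frequencies. They are ordered so that the vectors $t$ in $\hat g_k$ have norm at most $k$. Let $\hat h_k(\cdot\,;\delta)$ be the moment function itself for an average, and the corresponding part of \eqref{eq:lin}, with $\hat P$ for $P$, otherwise.

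Estimation proceeds in two steps. Let $f_1,f_2,\dots$ list all functions whose averages occur above, together with the functions $1\{m(x)=m\}\exp(\I\omega'x+\I t'u(\delta))$ for all $m$ and all rational $\omega,t$. The initial estimator $\tilde\delta$ is the parameter of a structure that minimizes, to within $1/R$,
\begin{equation}
\sum_{k\ge1}2^{-k}\big|(\hat P-P_S)f_k(\cdot\,;\delta(S))\big|^2 \label{eq:md}
\end{equation}
among structures that have the same distribution of $x$ as the sample and satisfy $P_S\|Y\|^4<1+\hat P\|Y\|^4$.\footnote{For measurability, search over a fixed countable set of structures that is dense in terms of $\delta(S)$, $P_S\|Y\|^4$ and the numbers $P_Sf_k(\cdot\,;\delta(S))$.} This step shows that a suitable starting value exists. Any root-$R$ consistent estimator can replace it, for instance the instrumental variables estimator of Section \ref{sec:simple} when its first stage is nonzero.

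For the second step let $K=\lceil\log R\rceil$ and $\rho=1/\log R$. Stack the first $K$ moments in $\hat g$ and their linearizations in $\hat h$. With $\hat\Gamma=\partial\hat g(\tilde\delta)/\partial\delta'$ and $\hat\Sigma=\hat P[\hat h(\cdot\,;\tilde\delta)\hat h(\cdot\,;\tilde\delta)']$, define
\[
\hat V^+=\big\{\hat\Gamma'(\hat\Sigma+\rho I)^{-1}\hat\Gamma\big\}^{-1},\qquad
\hat H=\hat V^+\hat\Gamma'(\hat\Sigma+\rho I)^{-1},\qquad \hat V=\hat H\hat\Sigma\hat H'.
\]
Our estimator is
\begin{equation}
\hat\delta=\tilde\delta-\hat H\hat g(\tilde\delta), \label{eq:est}
\end{equation}
with $\hat\delta=\tilde\delta$ if $\hat\Gamma$ does not have full column rank. The update is not constrained to the parameter space.

\section{Theoretical Results}\label{sec:theory}

Every statement applies to both models unless we say otherwise, and remains true when $R$ runs through a subsequence. The design, the parameter and all distributions may change with $R$.

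\begin{assumption}\label{as:mom}
The data follow \eqref{eq:model} with independent $\alpha_r\sim G$ and $\eps_{ir}\sim F_{ir}$ as in Section \ref{sec:simple}. For some $q>4$ and $M<\infty$, and all $R$,
\[
\|\beta\|+E|\alpha_r|^q+R^{-1}\sum_{r=1}^RE\|\eps_r\|^q\le M.
\]
\end{assumption}

\begin{assumption}\label{as:lim}
$P_R$ converges weakly to $P_0=P_{S_0}$ for a structure $S_0$ with parameter $\delta_0$. Under the distribution $\Pi$ of $x$ in $S_0$, the matrix $E[Z'Z]$ is positive definite and, in Model 2, each type has positive probability.
\end{assumption}

The convergence in Assumption \ref{as:lim} costs little: once the design converges to such a $\Pi$, it holds along subsequences by Lemma \ref{lem:compact}. Let $g_k(\delta)$ be $\hat g_k(\delta)$ with $P_0$ in place of $\hat P$, let $\Gamma_k=\partial g_k(\delta_0)/\partial\delta'$, and let $h_k$ be the linearization at $(P_0,\delta_0)$. We call $S_0$ \emph{regular} if
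\begin{enumerate}
\item[(R1)] every structure $S$ with $P_S=P_0$ has parameter $\delta_0$, and
\item[(R2)] $\Gamma_kd=0$ for all $k$ implies $d=0$.
\end{enumerate}
Condition (R1) is identification. Theorem \ref{thm:eff}(b) shows that (R2) is a requirement of the problem and not only of our estimator.

The first theorem says what regularity means in terms of primitives. Define
\[
L_m=W_m(I-\lambda_0W_m)^{-1},\qquad
w_m(\lambda)=\frac1{m-1+\lambda_0}\left(\frac{1-\lambda}{1-\lambda_0}+\frac{m-1+\lambda}{m-1+\lambda_0}\right).
\]
For each $\lambda\in\Lambda$ the numbers $w_m(\lambda)$ are positive and strictly decreasing in $m$; see Appendix \ref{app:id}.

\begin{thm}\label{thm:id}
Let $S_0$ be as in Assumption \ref{as:lim}.

(a) If $S_0$ is not regular, there exist $\lambda\in\Lambda$, $c_0\ge0$ and a vector $\pi$ such that, almost surely,
\begin{equation}
L_mZ\beta_0=Z\pi\qquad\text{and}\qquad \frac1m\sum_{i=1}^mE[\eps_i^2|x]=\frac{c_0}{w_m(\lambda)}. \label{eq:exc1}
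\end{equation}
Moreover, where $m\ge3$, $E[\eps_i^2|x]$ does not depend on $i$ and $E[\eps_i^3|x]=0$.

(b) Suppose that the errors are independent given $x$ and, in Model 1, that $m\ge3$ almost surely. If $S_0$ is not regular, then in addition
\begin{equation}
\eps\,|\,x\sim N\big(0,\{c_0/w_m(\lambda)\}I_m\big). \label{eq:exc2}
\end{equation}
If $\psi$ has no real zero, then $S_0$ fails to be regular if and only if \eqref{eq:exc1} and \eqref{eq:exc2} hold for some $(\lambda,c_0,\pi)$ for which
\[
\psi_\lambda(T)=\psi\Big(\frac{1-\lambda}{1-\lambda_0}T\Big)\exp\Big\{\frac{(\lambda-\lambda_0)c_0T^2}{2(1-\lambda_0)}\Big\}
\]
is a characteristic function. The last requirement is automatic for $\lambda\le\lambda_0$, and the ``if'' part holds for every $\psi$.
\end{thm}

By part (a), each of the following suffices for regularity: a relevant instrument $L_mZ\beta_0$; observable variation in the average variance among groups of equal size; two sizes of which the larger does not have the larger variance; and, in groups of three or more, skewness or observable heteroscedasticity within the group. In the setting of part (b), any departure from normality suffices. The criterion in part (b) is the same in both models.

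For regular $S_0$ define the matrix $V$ by
\begin{equation}
c'Vc=\inf\Big\{P_0\Big(\sum_kv_kh_k\Big)^2:\ \sum_kv_k\Gamma_k=c'\Big\}, \label{eq:V}
\end{equation}
where the sums are finite. Thus $V$ is the decreasing limit of the optimal GMM variances based on finitely many moments.

\begin{thm}\label{thm:normal}
Suppose Assumptions \ref{as:mom} and \ref{as:lim} hold and $S_0$ is regular.

(a) $\delta_R\to\delta_0$ and $\sqrt R(\tilde\delta-\delta_R)=O_p(1)$.

(b) There are nonrandom matrices $V_R$, with $\limsup c'V_Rc\le c'Vc$ for every $c$, such that the Prokhorov distance between the law of $\sqrt R(\hat\delta-\delta_R)$ and $N(0,V_R)$ tends to zero. Furthermore $\hat V-V_R\to_p0$.

(c) Wald confidence sets based on $R(\hat\delta-\delta)'(\hat V^+)^{-1}(\hat\delta-\delta)$ and chi-square critical values have at least their nominal asymptotic coverage. If the eigenvalues of $V_R$ are bounded away from zero, then $\sqrt R\,\hat V^{-1/2}(\hat\delta-\delta_R)\to_dN(0,I)$.
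\end{thm}

The theorem allows discrete errors, zeros of characteristic functions, and boundary values such as $\sigma_\alpha^2=0$. It covers the setting of KPZ, whose moment bounds we read as uniform in $i$ and $r$.

\begin{cor}\label{cor:kpz}
Under Assumptions 1--6 of KPZ, the normal approximation, variance estimation and inference statements of Theorem \ref{thm:normal} hold for the estimators of both models. Under the conditions of their Theorem 4.2, let $V_Q$ be the asymptotic variance of $\sqrt R$ times the error of the QMLE. Then the Model 2 estimator satisfies $\limsup c'V_Rc\le c'V_Qc$ for every $c$.
\end{cor}

We turn to efficiency. Fix a sequence of designs whose empirical distributions converge weakly to $\Pi$. Let $\mathcal N_R(\eta)$ be the set of all $(\delta_R,G,\{F_{ir}\})$ in the model that satisfy Assumption \ref{as:mom} and for which $P_R$ is within Prokhorov distance $\eta$ of $P_0$. Let $\loss$ be a bounded, continuous, even loss function that is nondecreasing on $[0,\infty)$. For an estimator $\hat\tau_R$ of $c'\delta$ put
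\[
\mathcal R_R(\hat\tau_R,\eta)=\sup_{\mathcal N_R(\eta)}E\,\loss\big(\sqrt R(\hat\tau_R-c'\delta_R)\big).
\]
The next assumption concerns only the center of the neighborhood.

\begin{assumption}\label{as:eff}
Under $S_0$: (a) $\alpha$ and $\eps$ have moments of all orders; (b) for no real $T$ is $E[e^{\I Tu_1}|x]$ almost surely zero; (c) $\lambda_0$ is interior to $\Lambda$, $\|\beta_0\|+E|\alpha|^q+E\|\eps\|^q<M$, and in Model 2 all $\sigma_j^2$ are positive.
\end{assumption}

\begin{thm}\label{thm:eff}
Let $S_0$ be as in Assumptions \ref{as:lim} and \ref{as:eff}, and let $\mathsf N$ be standard normal.

(a) If $S_0$ is regular, then for every $c$ and every sequence of estimators $\hat\tau_R$,
\[
\lim_{\eta\downarrow0}\liminf_{R\to\infty}\mathcal R_R(\hat\tau_R,\eta)\ \ge\ E\,\loss\big(\sqrt{c'Vc}\;\mathsf N\big)\ =\ \lim_{\eta\downarrow0}\limsup_{R\to\infty}\mathcal R_R(c'\hat\delta,\eta).
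\]

(b) If (R2) fails, the left side equals $\sup\loss$ for every sequence of estimators of $\lambda$.
\end{thm}

Hence no further implication of independence can lower the local minimax risk. The theorem assumes neither densities nor finite Fisher information.

\section{Conclusion}\label{sec:concl}

Peer effects can be estimated at the parametric rate in the presence of both random group effects and arbitrary individual heteroscedasticity. The identities \eqref{eq:det} eliminate all the unknown distributions, and their optimal combination is locally asymptotically minimax. Under the assumptions of KPZ it is asymptotically at least as precise as the QMLE, and it remains root-$N$ consistent in designs where second moments do not identify the peer effect.

Some limits should be noted. We keep the bound on group size. The lower bound is proved under Assumption \ref{as:eff}, for neighborhoods that shrink after $R\to\infty$. Outside the setting of Theorem \ref{thm:id}(b), our explicit conditions for regularity are only sufficient. Finally, $K$ and $\rho$ were chosen for the proofs, and we have not studied finite sample performance.

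\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item von Bahr, B., Esseen, C.-G., 1965. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. Annals of Mathematical Statistics 36, 299--303.
\item Bramoull\'e, Y., Djebbari, H., Fortin, B., 2009. Identification of peer effects through social networks. Journal of Econometrics 150, 41--55.
\item Carrasco, M., Florens, J.-P., 2000. Generalization of GMM to a continuum of moment conditions. Econometric Theory 16, 797--834.
\item Chamberlain, G., 1987. Asymptotic efficiency in estimation with conditional moment restrictions. Journal of Econometrics 34, 305--334.
\item Chen, A., Bickel, P.J., 2006. Efficient independent component analysis. Annals of Statistics 34, 2825--2855.
\item Graham, B.S., 2008. Identifying social interactions through conditional variance restrictions. Econometrica 76, 643--660.
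\item H\'ajek, J., 1972. Local asymptotic minimax and admissibility in estimation. Proceedings of the Sixth Berkeley Symposium 1, 175--194.
\item Kagan, A.M., Linnik, Y.V., Rao, C.R., 1973. Characterization Problems in Mathematical Statistics. Wiley.
\item Kelejian, H.H., Prucha, I.R., 2010. Specification and estimation of spatial autoregressive models with autoregressive and heteroskedastic disturbances. Journal of Econometrics 157, 53--67.
\item Kiefer, J., Wolfowitz, J., 1956. Consistency of the maximum likelihood estimator in the presence of infinitely many incidental parameters. Annals of Mathematical Statistics 27, 887--906.
\item Kotlarski, I., 1967. On characterizing the gamma and the normal distribution. Pacific Journal of Mathematics 20, 69--76.
\item Kuersteiner, G.M., Prucha, I.R., Zeng, Y., 2023. Efficient peer effects estimators with group effects. Journal of Econometrics 235, 2155--2194. arXiv:2105.04330.
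\item Le Cam, L., Yang, G.L., 2000. Asymptotics in Statistics: Some Basic Concepts, 2nd ed. Springer.
\item Lee, L.-F., 2007. Identification and estimation of econometric models with group interactions, contextual factors and fixed effects. Journal of Econometrics 140, 333--374.
\item Lin, X., Lee, L.-F., 2010. GMM estimation of spatial autoregressive models with unknown heteroskedasticity. Journal of Econometrics 157, 34--52.
\item Manski, C.F., 1993. Identification of endogenous social effects: the reflection problem. Review of Economic Studies 60, 531--542.
\item Pereda-Fern\'andez, S., 2017. Social spillovers in the classroom: identification, estimation and policy analysis. Economica 84, 712--747.
\item Reiers{\o}l, O., 1950. Identifiability of a linear relation between variables which are subject to error. Econometrica 18, 375--389.
\item Robinson, P.M., 2010. Efficient estimation of the semiparametric spatial autoregressive model. Journal of Econometrics 157, 6--17.
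\item Schennach, S.M., 2004. Estimation of nonlinear models with measurement error. Econometrica 72, 33--75.
\item Zeng, Y., 2026. Estimation and inference for peer effects under conditional random assignment. arXiv:2608.16468.
\end{list}}

\appendix
\numberwithin{equation}{section}
\part*{Appendix}

\section{Preliminaries}

The letter $C$ denotes a finite constant that may change from line to line. We write $T=\iota't$, $\partial_i=\partial/\partial t_i$ and $\nabla$ for the gradient in $t$. With $\xi_m=1/(m-1+\lambda_0)$,
\begin{equation}
L=L_m=-\xi_mI+\frac{\xi_m}{1-\lambda_0}\iota\iota',\qquad L\iota=\frac{\iota}{1-\lambda_0}, \label{eq:L}
\end{equation}
as one checks on $\iota$ and on its orthogonal complement.

\subsection{Basic Properties of Structures}

\begin{proof}[Proof of Lemma \ref{lem:pairs}]
Write $\chi=e^{\I T\alpha}\chi_0$. Since $t_i=0$, $\chi_0$ depends only on $x$ and the errors other than $\eps_i$. For \eqref{eq:pair1} we have $b=\alpha a+\eps_i\chi$. For \eqref{eq:pair2} we have $b=\alpha a+(\eps_i^2-\sigma^2_{D(x)}-\eps_i\eps_n)\chi$. In both cases the last term has mean zero. As $E[\alpha e^{\I T\alpha}]=-\I\psi'(T)$, the claim holds with $\vartheta_r=E\chi_0$ and $\vartheta_r=E[(\eps_i-\eps_n)\chi_0]$, respectively.
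\end{proof}

Integrating over $\Q$ shows that all our moment conditions hold under every structure, and that $E[h_k|x]=0$ under $S_0$.

\begin{lem}[Compactness]\label{lem:compact}
Consider a sequence of structures with $E\|Y\|^4$ bounded whose distributions of $x$ converge to a $\Pi$ as in Assumption \ref{as:lim}. Along a subsequence, the parameters and the laws of $(x,Y)$ converge to those of a structure.
\end{lem}

\begin{proof}
Conditioning $(I-\lambda W_m)Y$ on $x$ and on $(x,\alpha)$ shows that $Z\beta$, $\alpha$ and $\eps$ have bounded fourth moments. The conditions on $\Pi$ then bound $\delta$. Equip distributions on the line with the quadratic Wasserstein metric. In this metric mean and variance are continuous, and $\{F:\int z^4dF\le C\}$ is compact. By Markov's inequality the laws $\Q$ are tight, so $(\delta,G,\Q)$ converges along a subsequence. Admissibility passes to the limit by continuity, and the moment bound by Fatou's lemma. The law of $(x,Y)$ is a weakly continuous function of $(\delta,G,\Q)$.
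\end{proof}

\subsection{The Linearized Moment Conditions}

Here expectations refer to $S_0$ and $u=u(\delta_0)$. Put $\Psi_x(t)=E[e^{\I t'\eps}|x]$ and $\Phi_x(t)=\psi(T)\Psi_x(t)$. In Model 2 let $\sigma^2=\sigma^2_{D(x)}$. Admissibility gives
\begin{equation}
\partial_i\Psi_x=0\quad\text{and, in Model 2,}\quad(\partial_i^2+\sigma^2)\Psi_x=0\qquad\text{on }\{t_i=0\}. \label{eq:bc}
\end{equation}
Differentiating along this hyperplane, we also have $\partial_n\partial_i\Psi_x=0$ there for $n\neq i$.

A direction $d$ in the parameter space has components $d_\lambda,d_\beta,d_\alpha$. In Model 2, $d_\sigma$ is its component for $\sigma^2_{D(x)}$; in Model 1 we set $d_\sigma=0$. Call $(d,s)$ \emph{compatible} if $s\in L^2(P_0)$ is real, $E[s|x]=0$, and $E[sh_k]+\Gamma_kd=0$ for all $k$. Define
\[
\mu(x)=d_\lambda LZ\beta_0+Zd_\beta,\qquad \D_x\Phi=d_\lambda\,t'L\nabla\Phi+\I t'\mu(x)\Phi,\qquad
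\nu_x=E[se^{\I t'u}|x]-\D_x\Phi_x .
\]
Let $\mathcal I$ be a symmetric open interval such that $E[e^{\I Tu_1}|x]$ is not almost surely zero for any $T\in\mathcal I$. Then $\psi\neq0$ on $\mathcal I$. A short interval always qualifies, and under Assumption \ref{as:eff} we take $\mathcal I=\mathbb R$.

\begin{lem}[Decomposition]\label{lem:dec}
If $(d,s)$ is compatible, then for almost every $x$ and all $t$ with $T\in\mathcal I$,
\[
\nu_x(t)=B(T)\Psi_x(t)+\psi(T)A_x(t).
\]
The functions $B$ and $A_x$ are twice continuously differentiable and turn into their conjugates when the argument changes sign. They satisfy $B(0)=B'(0)=A_x(0)=0$, $B''(0)=-d_\alpha$, and
\begin{equation}
\partial_iA_x=0\quad\text{and, in Model 2,}\quad(\partial_i^2+\sigma^2)A_x=-d_\sigma\Psi_x\qquad\text{on }\{t_i=0\}. \label{eq:bcA}
\end{equation}
If $\nu=0$ then $B=0$ and $A=0$. If $u$ has all moments, $B$ is infinitely differentiable.
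\end{lem}

\begin{proof}
Since $u(\delta_0+\theta d)=u-\theta(d_\lambda Lu+\mu(x))$, the function $\nu_x(t)$ is the derivative at $\theta=0$ of $E[(1+\theta s)e^{\I t'u(\delta_0+\theta d)}|x]$. It is twice continuously differentiable in $t$ because $u$ has four moments. For a function $f(\cdot\,;\delta)$ let $\dot f$ be the derivative at zero of $E[(1+\theta s)f(\cdot\,;\delta_0+\theta d)]$. Compatibility says that all moment conditions have zero derivative under this variation. For two pairs of level $T$, with common factors $\vartheta_1,\vartheta_2$ under $S_0$ as in Lemma \ref{lem:pairs}, this reads
\[
(\psi\dot b_1+\I\psi'\dot a_1)\vartheta_2=(\psi\dot b_2+\I\psi'\dot a_2)\vartheta_1 .
\]
By continuity it holds for all real frequencies.

Near any point of $\mathcal I$ we can take the second pair from \eqref{eq:pair1}, with $i=2$, $t=(T,0,\dots,0)'$ and fixed $(m,\omega)$, so that $\vartheta_2\ne0$. Hence there is a function $\gamma$ on $\mathcal I$ with $\psi\dot b+\I\psi'\dot a=-\I\gamma(T)\vartheta$ for all pairs of level $T$. It is continuously differentiable, and smooth if all moments exist. Let $\Delta=\partial_i-\partial_n$. Fourier uniqueness in $\omega$ and continuity in $t$ give, for almost every $x$ and on $\{t_i=0\}$,
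\begin{align}
\psi\,\partial_i\nu_x-\psi'\nu_x&=\gamma\Psi_x,\label{eq:w1}\\
\psi\{(\partial_i\Delta+\sigma^2)\nu_x+d_\sigma\Phi_x\}-\psi'\Delta\nu_x&=\gamma\,\Delta\Psi_x\qquad\text{(Model 2)}.\label{eq:w2}
\end{align}
Define $B(T)=\psi(T)\int_0^T\gamma/\psi^2$, so that $\psi B'-\psi'B=\gamma$, and $A_x=(\nu_x-B\Psi_x)/\psi$. Substitute $\nu_x=B\Psi_x+\psi A_x$, use \eqref{eq:bc}, and note that $\Delta$ annihilates functions of $T$. Then \eqref{eq:w1} becomes $\psi^2\partial_iA_x=0$, and \eqref{eq:w2} becomes $\psi^2\{(\partial_i\Delta+\sigma^2)A_x+d_\sigma\Psi_x\}=0$. The first equation gives $\partial_n\partial_iA_x=0$ on the hyperplane, and \eqref{eq:bcA} follows.

The symmetry under $t\mapsto-t$ is inherited from $\nu_x$, $\psi$ and $\Psi_x$. We have $B(0)=0$ and $A_x(0)=\nu_x(0)=E[s|x]=0$. Consequently $\partial_i\nu_x(0)=B'(0)$ and $\partial_1\partial_2\nu_x(0)=B''(0)$. The moments $\iota'u$ and $u_1u_2-\sigma_\alpha^2$ now yield $B'(0)=0$ and $B''(0)=-d_\alpha$. If $\nu=0$, then $\gamma=0$ by \eqref{eq:w1}.
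\end{proof}

\subsection{Mixtures of Independent Errors}

The next lemma shows that every smooth perturbation respecting \eqref{eq:bc} can be produced by mixing distributions with fully independent coordinates.

\begin{lem}[Mixtures]\label{lem:mix}
Let $f$ be a real Schwartz function on $\mathbb R^m$ with $\int f=0$ and $\int z_if(z)\,dz_i=0$ identically for each $i$. In Model 2 assume also $\int(z_i^2-\sigma^2)f(z)\,dz_i=0$, where $\sigma^2>0$. Then $f(z)\,dz=c_1(Q^+-Q^-)$ for some $c_1\ge0$, where $Q^\pm$ are mixtures of products of admissible distributions and have all moments.
\end{lem}

\begin{proof}
We treat Model 2. For Model 1 put $\sigma=1$ and omit everything involving $z^2-\sigma^2$. Let $F_*$ be the admissible distribution with masses $1/8$, $3/4$, $1/8$ at $-2\sigma$, $0$, $2\sigma$. Choose signed measures $\varpi_1,\varpi_2$ on these three points under which $(z,z^2-\sigma^2)$ integrates to $(1,0)$ and $(0,1)$. With $\mathbf 1_y$ the point mass at $y$, put
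\[
U_y=\mathbf 1_y-y\varpi_1-(y^2-\sigma^2)\varpi_2 .
\]
Both $z$ and $z^2-\sigma^2$ integrate to zero under $U_y$ and under $F_*$. For $C$ large, $U_y+C(1+y^2)F_*$ is a nonzero positive measure, hence a multiple of an admissible distribution $F_y$. Thus $U_y$ is a linear combination of $F_y$ and $F_*$ with coefficients of order $1+y^2$.

Next, $\int U_{z_1}\otimes\dots\otimes U_{z_m}\,f(z)\,dz$ is the measure with density $f$. Indeed, when the product is expanded, any term that contains $\varpi_1$ or $\varpi_2$ in position $i$ vanishes upon integration over $z_i$. Expanding in $F_{z_i}$ and $F_*$ instead exhibits this measure as a signed mixture of admissible products with rapidly decreasing weights. The positive and negative weights have equal total mass because $\int f=0$. Normalizing them gives $Q^\pm$. All moments exist because $F_y$ is supported on $\{y,0,\pm2\sigma\}$.
\end{proof}

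\section{Proofs of Theorems \ref{thm:id}, \ref{thm:normal}, and \ref{thm:eff}}

\subsection{Proof of Theorem \ref{thm:id}}\label{app:id}

For $\lambda\in\Lambda$ put $\tau=\lambda-\lambda_0$ and
\[
p=1+\tau\xi_m=\frac{m-1+\lambda}{m-1+\lambda_0},\qquad \bar p=\frac{1-\lambda}{1-\lambda_0},\qquad \kappa=\frac{\bar p-p}m=-\frac{\tau\xi_m}{1-\lambda_0}.
\]
Then $I-\tau L=pI+\kappa\iota\iota'$ and $w_m(\lambda)=\xi_m(p+\bar p)$. Since $p$ and $p+m\kappa=\bar p$ are positive, so are $p+\kappa$ and $p+2\kappa$. Also
\[
w_m(\lambda)-w_{m'}(\lambda)=(\xi_m-\xi_{m'})(\bar p+1+\tau\xi_m+\tau\xi_{m'}).
\]
The last factor is clearly positive if $\tau\ge0$. If $\tau<0$ it is the sum of the positive numbers $\bar p-1$, $1+\tau\xi_m$ and $1+\tau\xi_{m'}$. So $w_m(\lambda)$ is strictly decreasing in $m$.

Let $\ell=\log\Psi_x$, which for almost every $x$ is four times continuously differentiable near zero.

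\medskip\noindent$\blacksquare$ \textbf{A functional equation.} Suppose $S_0$ is not regular. We claim that the first part of \eqref{eq:exc1} holds, and that for some $\lambda\in\Lambda$ and some function $\phi$ that does not depend on $x$ or $i$,
\begin{equation}
\xi_m\Big\{\frac p\kappa(\partial_i\ell)(t^*)+\sum_{l=1}^m(\partial_l\ell)(t^*)\Big\}=\phi(T),\qquad t^*=pt+\kappa T\iota, \label{eq:fe}
\end{equation}
for small $t$ with $t_i=0$. If $\lambda=\lambda_0$, the first term in braces is to be read as $T\partial_i^2\ell(t)$.

Suppose first that (R1) fails for a structure with parameter $\delta\ne\delta_0$. Its $\lambda$ differs from $\lambda_0$, because for given $\lambda$ the first two moments of $Y$ determine the other parameters. Now
\[
u(\delta)=(I-\tau L)u+Z(\beta_0-\beta)-\tau LZ\beta_0
\]
has conditional mean zero. Hence $LZ\beta_0=Z(\beta_0-\beta)/\tau$, and the conditional characteristic function of $u(\delta)$ is
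\begin{equation}
\psi(\bar pT)\Psi_x(t^*)=\tilde\psi(T)\tilde\Psi_x(t), \label{eq:two}
\end{equation}
where tildes refer to the second structure. Take logarithms, apply $\partial_i$ at $t_i=0$, and use \eqref{eq:bc} for $\tilde\Psi_x$. Dividing by $-\tau/(1-\lambda_0)$ gives \eqref{eq:fe}.

Suppose next that (R2) fails, so that $(d,0)$ is compatible for some $d\ne0$. By Lemma \ref{lem:dec}, $-\I\mu(x)=\nabla\nu_x(0)=0$. If $d_\lambda=0$, then $d_\beta=0$ and $\nu=0$, and the lemma gives $d_\alpha=d_\sigma=0$. So $d_\lambda\neq0$, and we may take $d_\lambda=1$. Then $LZ\beta_0=-Zd_\beta$ and, by \eqref{eq:L},
\begin{equation}
-\frac B\psi-\frac{A_x}{\Psi_x}=t'L\nabla\log\Phi_x=\frac{T\psi'(T)}{(1-\lambda_0)\psi(T)}-\xi_m\sum_lt_l\partial_l\ell+\frac{\xi_mT}{1-\lambda_0}\sum_l\partial_l\ell . \label{eq:loc}
\end{equation}
Apply $\partial_i$ at $t_i=0$. There $\partial_i(A_x/\Psi_x)$, $\partial_i\ell$ and $\partial_l\partial_i\ell$, $l\ne i$, all vanish. We obtain \eqref{eq:fe} with $\lambda=\lambda_0$.

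\medskip\noindent$\blacksquare$ \textbf{Part (a).} Let $v_l=E[\eps_l^2|x]$ and $s_l=E[\eps_l^3|x]$. Mixed moments of order two and three vanish, so
\[
\ell(t)=-\tfrac12\sum_lv_lt_l^2-\tfrac{\I}6\sum_ls_lt_l^3+O(\|t\|^4).
\]
In \eqref{eq:fe} let $t$ have a single nonzero coordinate $n\ne i$. The first-order terms give
\[
\xi_m\Big\{p(v_i+v_n)+\kappa\sum_lv_l\Big\}=-\phi'(0)=:c_0 .
\]
Averaging over $i\ne n$ and using $2p+m\kappa=p+\bar p$ proves \eqref{eq:exc1}. If $m\ge3$, the constancy of $v_i+v_n$ implies that all $v_l$ are equal. Still for $m\ge3$, take distinct $i,l,n$, set $t_l=z$, $t_n=-z$, and set the other coordinates to zero. Then $T=0$ and the first term in \eqref{eq:fe} vanishes. The coefficient of $z^2$ gives $s_l+s_n=0$. This holds for all $l\ne n$, so all $s_l$ are zero.

\medskip\noindent$\blacksquare$ \textbf{Normality in part (b).} Now $\ell(t)=\sum_l\ell_l(t_l)$. We use the local form of Marcinkiewicz's theorem: a characteristic function that equals the exponential of a polynomial near zero is Gaussian, possibly degenerate (Kagan, Linnik and Rao, 1973, Section 1.4).

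Let $m\ge3$, and let $t$ be supported on two coordinates $l,n$ other than $i$. By \eqref{eq:fe}, $\ell_l'(t_l^*)+\ell_n'(t_n^*)$ is a function of $T$. Applying $\partial_l-\partial_n$ gives $\ell_l''(t_l^*)=\ell_n''(t_n^*)$. The two arguments vary freely because $p(p+2\kappa)\ne0$. So $\ell_l''$ is constant near zero.

Let $m=2$ in Model 2, and put $f_l=\ell_l''-\ell_l''(0)$. If (R1) fails, apply $\partial_1(\partial_1-\partial_2)$ at $t_1=0$ to the logarithm of \eqref{eq:two}. By \eqref{eq:bc} the right side gives a constant, so $(p+\kappa)f_1(\kappa T)=\kappa f_2((p+\kappa)T)$. With $\varrho=\kappa/(p+\kappa)$ this says $f_2(z)=f_1(\varrho z)/\varrho$, and the same holds with the indices exchanged. Since $0<|\varrho|<1$, we get $f_l(z)=\varrho^{-2n}f_l(\varrho^{2n}z)\to f_l'(0)z$ as $n\to\infty$. If (R2) fails, apply the same operator to \eqref{eq:loc}. By \eqref{eq:bc} and \eqref{eq:bcA} the left side gives the constant $d_\sigma$, whence $f_2(z)=f_1'(0)z$, and symmetrically for $f_1$.

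In all cases each $\ell_l$ is a polynomial near zero, so the errors are Gaussian. Their variances are equal within the group, by part (a) or by the definition of Model 2. This proves \eqref{eq:exc2}.

\medskip\noindent$\blacksquare$ \textbf{The equivalence in part (b).} Assume \eqref{eq:exc1} and \eqref{eq:exc2}, and write $v=c_0/w_m(\lambda)$. The covariance matrix of $(I-\tau L)\eps$ is $p^2vI+\kappa(p+\bar p)v\,\iota\iota'$, and $\kappa(p+\bar p)v=-\tau c_0/(1-\lambda_0)$. So $(I-\tau L)u$ has conditional characteristic function
\begin{equation}
\psi_\lambda(T)\exp(-p^2v\|t\|^2/2). \label{eq:gauss}
\end{equation}
In Model 2, either $c_0=0$ or the type determines the size, by monotonicity of $w_m$. Thus $p^2v$ and $\xi_mv$ depend only on the type.

Let $\lambda\ne\lambda_0$. If $\psi_\lambda$ is a characteristic function, then \eqref{eq:gauss} and $\beta=\beta_0-\tau\pi$ define a structure that violates (R1). Conversely, let such a structure exist and let $\psi$ have no zero. Equate \eqref{eq:gauss} to the right side of \eqref{eq:two} and take the logarithmic derivative in $t_i$ at $t_i=0$. This gives $\tilde\psi'/\tilde\psi=\psi_\lambda'/\psi_\lambda$ on $\mathbb R$, so $\psi_\lambda=\tilde\psi$ is a characteristic function.

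Let $\lambda=\lambda_0$, so that $\psi_\lambda=\psi$. Take $d_\lambda=1$, $d_\beta=-\pi$, $d_\alpha=-(2\sigma_\alpha^2+c_0)/(1-\lambda_0)$ and, in Model 2, $d_\sigma=2\xi_mv$. By the same calculation, the conditional characteristic function of $u(\delta_0+\theta d)$ is
\[
\psi_{\lambda_0+\theta}(T)\exp\{-(1+2\theta\xi_m)v\|t\|^2/2\}+O(\theta^2),
\]
and the expansion can be differentiated twice in $t$. The first factor has derivatives $0$ and $-(\sigma_\alpha^2+\theta d_\alpha)+O(\theta^2)$ at zero. The moment conditions follow algebraically from a factorization of this form, whether or not the first factor is a characteristic function. Hence $g_k(\delta_0+\theta d)=O(\theta^2)$ for each $k$, and (R2) fails. \qed

\subsection{Proof of Theorem \ref{thm:normal} and Corollary \ref{cor:kpz}}

We may assume $q\le5$. Let $f,f^\circ$ be any of the functions averaged in the first $K$ moments. For $\delta,\delta^\circ$ in a bounded set,
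\begin{gather}
\|\partial_\delta^lf\|\le CK^l(1+\|Y\|^{2+l}),\qquad l=0,1,2,\label{eq:b1}\\
|(ff^\circ)(\delta)-(ff^\circ)(\delta^\circ)|\le CK\|\delta-\delta^\circ\|^{q-4}(1+\|Y\|^q).\label{eq:b2}
\end{gather}
The second bound uses $|e^{\I y}-e^{\I z}|\le2|y-z|^{q-4}$, and both apply to real and imaginary parts. Von Bahr and Esseen (1965) show that $E|\sum X_r|^a\le2\sum E|X_r|^a$ for independent centered variables and $1\le a\le2$. Taking $a=q/4$, we get
\begin{equation}
E|(\hat P-P_R)f|\le CR^{4/q-1}\qquad\text{for nonrandom $f$ with }|f|\le1+\|Y\|^4. \label{eq:lln}
\end{equation}

\medskip\noindent$\blacksquare$ \textbf{Part (a).} Lemma \ref{lem:compact} and (R1) give $\delta_R\to\delta_0$. By \eqref{eq:lln}, $S_R$ is feasible in \eqref{eq:md} with probability tending to one. Its criterion has expectation $O(1/R)$, since $|f_k|\le C(1+\|Y\|^2)$ uniformly in $k$. So the criterion at the selected structure $\tilde S$ is $O_p(1/R)$.

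Place all samples on one probability space. Every subsequence has a further subsequence along which, almost surely, this criterion tends to zero, $\hat P\to P_0$ weakly, and $\hat P\|Y\|^4$ is bounded. On such a sample path Lemma \ref{lem:compact} applies to $\tilde S$. Let $S^*$ be a limit, with parameter $\delta^*$. The characteristic functions of $(x,u(\delta^*))$ under $P_{S^*}$ and $P_0$ agree at rational points, size by size. Hence $P_{S^*}=P_0$ and $\delta^*=\delta_0$. This proves $\tilde\delta\to_p\delta_0$.

The moment conditions hold exactly under $\tilde S$. The bound on the criterion therefore gives $\hat g_k(\tilde\delta)=O_p(R^{-1/2})$ for each fixed $k$. The same is true of $\hat g_k(\delta_R)$. By \eqref{eq:b1}, \eqref{eq:lln} and uniform integrability,
\[
\hat g_k(\tilde\delta)-\hat g_k(\delta_R)=(\Gamma_k+o_p(1))(\tilde\delta-\delta_R).
\]
By (R2), finitely many rows $\Gamma_k$ form a matrix of full column rank. Part (a) follows.

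\medskip\noindent$\blacksquare$ \textbf{Part (b).} Call a quantity \emph{moderate} if it is $O_p((\log R)^C)$, and \emph{negligible} if it is $O_p(R^{-c})$ for some $c>0$. The product of a moderate and a negligible quantity is negligible. Define $h_{(R)},\Gamma_{(R)},\Sigma_R,V_R^+,H_R,V_R$ like $\hat h,\hat\Gamma,\hat\Sigma,\hat V^+,\hat H,\hat V$, with $(P_R,\delta_R)$ in place of $(\hat P,\tilde\delta)$.

Each fixed row of $\Gamma_{(R)}$ and each fixed entry of $\Sigma_R$ converges to its value under $(P_0,\delta_0)$. So the eigenvalues of $\Gamma_{(R)}'\Gamma_{(R)}$ are eventually bounded away from zero. Those of $\Sigma_R+\rho I$ lie between $\rho$ and $CK$, and $\Gamma_{(R)}$ is moderate. It follows that $V_R^+$, its inverse and $H_R$ are moderate. Part (a) and \eqref{eq:b1}--\eqref{eq:lln}, summed over $O(K^2)$ entries, show that $\hat\Gamma-\Gamma_{(R)}$ and $\hat\Sigma-\Sigma_R$ are negligible. Hence so are $\hat H-H_R$, $\hat V-V_R$ and $(\hat V^+)^{-1}-(V_R^+)^{-1}$.

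By Taylor's theorem and \eqref{eq:b1}, $R\{\hat g(\delta_R)-\hat g(\tilde\delta)-\hat\Gamma(\delta_R-\tilde\delta)\}$ is moderate. Each entry of $\hat g(\delta_R)-\hat Ph_{(R)}$ is zero or a quadratic form in centered averages, with expected absolute value at most $C/R$. Since $\hat H\hat\Gamma=I$, \eqref{eq:est} gives
\begin{equation}
\sqrt R(\hat\delta-\delta_R)=-R^{-1/2}\sum_{r=1}^RH_Rh_{(R)}(x_r,Y_r)+\text{a negligible term}. \label{eq:al}
\end{equation}
The summands are independent and have mean zero by Lemma \ref{lem:pairs}. The leading term has variance $V_R$, and
\begin{equation}
R^{-q/4}\sum_rE\|H_Rh_{(R)}(x_r,Y_r)\|^{q/2}\le C(\log R)^CR^{1-q/4}\to0. \label{eq:lyap}
\end{equation}

By the Gauss--Markov theorem,
\[
c'V_Rc\le c'V_R^+c=\min\{v'(\Sigma_R+\rho I)v:\ v'\Gamma_{(R)}=c'\}.
\]
The minimum can only increase if $v$ is restricted to its first $K_0$ coordinates and $\rho$ is raised to $\rho_0$. Let $R\to\infty$ with $K_0$ large and $\rho_0>0$ fixed, and then let $K_0\to\infty$ and $\rho_0\to0$. By \eqref{eq:V}, $\limsup c'V_Rc\le c'Vc$. In particular $V_R$ is bounded. Lyapunov's theorem, applied along subsequences on which $V_R$ converges, completes part (b).

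\medskip\noindent$\blacksquare$ \textbf{Part (c).} The second statement follows from part (b). For the first, premultiply \eqref{eq:al} by the moderate matrix $(V_R^+)^{-1/2}$. The remainder stays negligible, \eqref{eq:lyap} continues to hold, and the variance is at most $I$. Every limit law of the Wald statistic is thus that of the squared norm of a centered normal vector with variance at most $I$. Such a law is stochastically dominated by the chi-square distribution. \qed

\begin{proof}[Proof of Corollary \ref{cor:kpz}]
Take $x_r=(m_r,D_r,Z_r)$. By Lemma \ref{lem:compact} and Assumptions 4 and 5 of KPZ, every subsequence has a further subsequence on which Assumption \ref{as:lim} holds. Their Assumption 6 provides either two sizes with the same positive variance or two variances at one size. Both contradict \eqref{eq:exc1}, so the limit is regular in either model and Theorem \ref{thm:normal} applies. The definition of $V_R$ does not involve the limit, so the conclusions hold along the whole sequence.

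KPZ (Section 3) show that the score of the QMLE is a matrix $H_Q(\delta)$ times the vector of moments \eqref{eq:kpz}. Let $\Gamma_Q$ and $\Sigma_Q$ be the limiting Jacobian and variance of these moments. As the moments have mean zero, the sandwich variance of the QMLE is $V_Q=H\Sigma_QH'$ with $H=(H_Q\Gamma_Q)^{-1}H_Q$. Since $H\Gamma_Q=I$, \eqref{eq:V} gives $V\le V_Q$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:eff}}

For the upper bound in part (a), choose $\eta_n\to0$, $R_n\to\infty$ and elements of $\mathcal N_{R_n}(\eta_n)$ whose risks approach $\lim_\eta\limsup_R\mathcal R_R(c'\hat\delta,\eta)$. Theorem \ref{thm:normal}(b) applies to this sequence and bounds the limit by $E\loss(\sqrt{c'Vc}\,\mathsf N)$.

For the lower bounds we first find a suitable compatible pair. We then build a smooth one-parameter family near $S_0$ that has almost the same information, and finally draw the $F_{ir}$ at random from it.

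\medskip\noindent$\blacksquare$ \textbf{Step 1: the least favorable direction.} In part (a) we may assume $c'Vc>0$. Let $s$ be the element of smallest norm in the $L^2(P_0)$-closure of $\{\sum v_kh_k:\sum v_k\Gamma_k=c'\}$. Then $E[s|x]=0$ and $\|s\|^2=c'Vc$. Moreover $E[s\sum v_kh_k]=0$ whenever $\sum v_k\Gamma_k=0$. Hence there is a $d$ with $E[sh_k]=-\Gamma_kd$ for all $k$, and $c'd=-\|s\|^2$. So $(d,s)$ is compatible and $|c'd|/\|s\|=\sqrt{c'Vc}$.

In part (b), take $s=0$ and the direction with $d_\lambda=1$ found in Appendix \ref{app:id}, and let $c$ select $\lambda$. In both cases let $A_x$ and $B$ be given by Lemma \ref{lem:dec} with $\mathcal I=\mathbb R$, so that
\begin{equation}
\D_x\Phi_x+B\Psi_x+\psi A_x=E[se^{\I t'u}|x]. \label{eq:rep}
\end{equation}
Fix $\eta>0$ and a tolerance $\varsigma>0$.

We use the following norm. Let $U$ have characteristic function $\Phi$, and suppose $f(t)=E[Xe^{\I t'U}]$ for a square integrable $X$; we then say that $X$ \emph{represents} $f$. Put $\|f\|_\Phi=\|E[X|U]\|_{L^2}$. By Fourier uniqueness this depends only on $f$ and $\Phi$, and it is at most $\|X\|_{L^2}$. If the law with characteristic function $\Phi^\circ$ is at least $\varkappa$ times the law of $U$, then
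\begin{equation}
\|f\|_{\Phi^\circ}\le\varkappa^{-1/2}\|f\|_\Phi. \label{eq:dom}
\end{equation}
The Fisher information of a smooth family $\Phi_\theta$ is $\|\partial_\theta\Phi_\theta\|^2_{\Phi_\theta}$.

\medskip\noindent$\blacksquare$ \textbf{Step 2: adding noise that reveals little about $\lambda$.} Let $X_1$ be a Student variable with more than $q$ degrees of freedom. Let the density of $X_2$ be the normalized square of a real even Schwartz function with compactly supported Fourier transform. Let $X_3$ have density $o(y)=(2/n_0)\sin^2(\pi y/n_0)$ on $[0,n_0]$. With these variables independent, put $\zeta=e^{-X_3}(X_1+X_2)$.

The density $\varphi$ of $\zeta$ is symmetric and has $q$ moments, and its characteristic function $\hat\varphi$ has compact support. From the Student density it inherits the bounds
\begin{equation}
|\varphi^{(l)}|\le C\varphi\quad(l\le5),\qquad \varphi(z-y)\le C(1+|y|)^C\varphi(z). \label{eq:phi}
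\end{equation}
Integration by parts in $X_3$ gives $z\hat\varphi'(z)=E[\mathsf Se^{\I z\zeta}]$, where $\mathsf S=(o'/o)(X_3)$ and $E\mathsf S^2=4\pi^2/n_0^2$.

Take independent copies $(\zeta_i,\mathsf S_i)$, $i=0,\dots,m$. Add $\eta_0\zeta_0$ to $\alpha$ and $\eta_1\zeta_i$ to $\eps_i$. This multiplies the characteristic function of $u$ by
\[
\Xi(t)=\hat\varphi(\eta_0T)\prod_i\hat\varphi(\eta_1t_i).
\]
The function $\I t_i\Xi$ is represented by the bounded variable $\mathsf B_i=-(\varphi'/\varphi)(\zeta_i)/\eta_1$. By \eqref{eq:L}, $t'L\nabla\Xi$ is represented by
\[
\mathsf S_*=\frac{\mathsf S_0}{1-\lambda_0}-\xi_m\sum_{i=1}^m\mathsf S_i-\frac{\xi_m}{1-\lambda_0}\,\frac{\eta_1}{\eta_0}\,\frac{\varphi'}{\varphi}(\zeta_0)\sum_{i=1}^m\zeta_i .
\]
Choose $n_0$ large, then $\eta_0$ small, and then $\eta_1/\eta_0$ small. In this way $\|d_\lambda\mathsf S_*\|_{L^2}\le\varsigma$, and the added noise is as small in $L^q$ as we wish.

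\medskip\noindent$\blacksquare$ \textbf{Step 3: discretizing the design.} Partition $\X$ into finitely many $\Pi$-continuity sets $\X_g$ of small diameter, on each of which size and type are constant. For $\Pi(\X_g)>0$, let $\Q_g$ be the law of $(F_1,\dots,F_m)$ given $x\in\X_g$, and let $\Psi_g$ and $A_g$ be the averages of $\Psi_x$ and $A_x$ over $\X_g$. For a design point $x_r\in\X_g$ put
\[
f_r=\D_{x_r}(\psi\Psi_g\Xi)+(B\Psi_g+\psi A_g)\Xi .
\]
By \eqref{eq:rep} and the product rule, $f_r$ is represented, conditionally on $x\in\X_g$, by
\[
s+d_\lambda\mathsf S_*+(\mu(x_r)-\mu(x))'\mathsf B .
\]
Since $\mu$ is uniformly continuous, a fine enough partition gives
\begin{equation}
\|f_r\|_{\psi\Psi_g\Xi}\le(E[s^2|x\in\X_g])^{1/2}+2\varsigma. \label{eq:fr}
\end{equation}

\medskip\noindent$\blacksquare$ \textbf{Step 4: a path within the model.} Let $\chi_*$ be a smooth, even, compactly supported function that equals one on the supports of $\hat\varphi(\eta_0\,\cdot)$ and $\hat\varphi(\eta_1\,\cdot)$. Let $\varphi_0$ and $\varphi_1$ be the densities of $\eta_0\zeta$ and $\eta_1\zeta$.

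We start with the group effect. The function $B\chi_*$ is the Fourier transform of a real Schwartz function $\check B$. By \eqref{eq:phi}, the ratio $(\check B*\varphi_0)/(G*\varphi_0)$ is bounded. For small $|\theta|$ we give the group effect the density
\[
G*\varphi_0+\theta\,\check B*\varphi_0 .
\]
Because $B(0)=B'(0)=0$ and $B''(0)=-d_\alpha$, this is a probability density with mean zero whose variance is linear in $\theta$ with slope $d_\alpha$.

For the errors put $A_g^\circ=A_g+d_\sigma\|t\|^2\Psi_g/2$. This function is smooth by Assumption \ref{as:eff}. It vanishes at zero and, by \eqref{eq:bcA}, satisfies the homogeneous conditions \eqref{eq:bc}. The same is true of $A_g^\circ(t)\prod_i\chi_*(t_i)$, since $\chi_*=1$ near zero. Lemma \ref{lem:mix} applies to its inverse Fourier transform. Thus
\[
A_g^\circ\prod_i\chi_*(t_i)=c_g(\Psi_g^+-\Psi_g^-),
\]
where $\Psi_g^\pm$ are generated by mixing distributions $\Q_g^\pm$ on admissible $m$-tuples. Fix $\eta_2\in(0,1/3)$. For each group in $\X_g$, independently draw an $m$-tuple from
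\[
(1-2\eta_2)\Q_g+(\eta_2+c_g\theta)\Q_g^++(\eta_2-c_g\theta)\Q_g^- ,
\]
and convolve each of its components with the density $\varphi_1+\theta d_\sigma\varphi_1''/2$. Use the result as $(F_{1r},\dots,F_{mr})$. In cells with $\Pi(\X_g)=0$, apply the same convolution to a fixed admissible $m$-tuple with all moments. These cells contain $o(R)$ groups.

For small $|\theta|$, every realization is an array of the model with independent errors. Its parameter is $\delta^*+\theta d$, where $\delta^*$ is $\delta_0$ with the variances of the noise added.

\medskip\noindent$\blacksquare$ \textbf{Step 5: the information.} Regard $U_r=(I-\lambda_0W_{m_r})Y_r-Z_r\beta_0$ as the observation, and integrate out the random $F_{ir}$. If $u^*$ denotes the composite error of Step 4, then $U_r=u^*+\theta(d_\lambda Lu^*+\mu(x_r))+O(\theta^2)$. Put $\Psi^*=(1-2\eta_2)\Psi_g+\eta_2(\Psi_g^++\Psi_g^-)$ and
\[
\mathcal T\Psi=\D_{x_r}(\psi\Psi\Xi)+(B-d_\sigma\|t\|^2\psi/2)\Psi\Xi .
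\]
At $\theta=0$ the characteristic function of $U_r$ is $\psi\Psi^*\Xi$, and its derivative is
\[
\mathcal T\Psi^*+\psi A_g^\circ\Xi=f_r+\eta_2\,\mathcal T(\Psi_g^++\Psi_g^--2\Psi_g).
\]
For each $\Psi\in\{\Psi_g,\Psi_g^+,\Psi_g^-\}$ the norm $\|\mathcal T\Psi\|_{\psi\Psi\Xi}$ is bounded, uniformly in $r$ and $\eta_2$. Indeed, the first term of $\mathcal T\Psi$ is represented by $(d_\lambda Lu+\mu(x_r))'\mathsf B+d_\lambda\mathsf S_*$, where $u$ has characteristic function $\psi\Psi$. The other terms are represented by the bounded ratios $(\check B*\varphi_0)/(G*\varphi_0)$ and $\varphi_1''/\varphi_1$. By \eqref{eq:dom}, the information $I_r$ of group $r$ satisfies
\[
\sqrt{I_r}\le(1-2\eta_2)^{-1/2}\|f_r\|_{\psi\Psi_g\Xi}+C\sqrt{\eta_2}.
\]
On each cell $I_r$ is a bounded continuous function of $x_r$, so $I=\lim R^{-1}\sum_rI_r$ exists. By \eqref{eq:fr}, $\sqrt I\le\|s\|+3\varsigma$ if $\eta_2$ is small.

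\medskip\noindent$\blacksquare$ \textbf{Step 6: the risk bound.} By \eqref{eq:phi} and Step 4, the derivatives of order at most three of the density of $u^*$, in $\theta$ and in its argument, are bounded by a constant times that density. Hence the $l$th derivative in $\theta$ of the log likelihood of group $r$ is at most $C(1+\|U_r\|^l)$ in absolute value for $l=1,2,3$. The $U_r$ are independent with bounded fourth moments. A Taylor expansion, the central limit theorem and the law of large numbers show that the log likelihood ratio at $\theta=y/\sqrt R$ is $y\Delta_R-y^2I/2+o_p(1)$, with $\Delta_R\to_dN(0,I)$.

Reveal in addition an independent $N(\theta,1/(\varsigma^2R))$ observation. This can only help, and it raises the information to $I^*=I+\varsigma^2>0$. For a family with such an expansion, the local asymptotic minimax theorem (H\'ajek, 1972; Le Cam and Yang, 2000, Chapter 6) states that
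\[
\lim_{\bar y\to\infty}\liminf_{R\to\infty}\sup_{|\theta|\le\bar y/\sqrt R}E_\theta\,\loss\big(\sqrt R\{\hat\tau_R-c'(\delta^*+\theta d)\}\big)\ \ge\ E\,\loss\big(|c'd|\,\mathsf N/\sqrt{I^*}\big).
\]

It remains to check that the random array lies in $\mathcal N_R(\eta)$. By the law of large numbers, uniformly in $|\theta|\le\bar y/\sqrt R$, its law $P_R$ and its average $q$th moments converge in probability to those of the modified structure at $\theta=0$. If the noise, the cell diameters and $\eta_2$ are small enough, that law is within $\eta/2$ of $P_0$, and by Assumption \ref{as:eff}(c) the bound in Assumption \ref{as:mom} holds strictly. So the array belongs to $\mathcal N_R(\eta)$ with probability tending to one. Since $\loss$ is bounded and $\sqrt{I^*}\le\|s\|+4\varsigma$,
\[
\liminf_{R\to\infty}\mathcal R_R(\hat\tau_R,\eta)\ \ge\ E\,\loss\Big(\frac{|c'd|}{\|s\|+4\varsigma}\,\mathsf N\Big).
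\]
Let $\varsigma\to0$. By Step 1, the right side tends to $E\loss(\sqrt{c'Vc}\,\mathsf N)$ in part (a) and to $\sup\loss$ in part (b). \qed

\end{document}
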